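\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bmo}{BMO}
\DeclareMathOperator{\bmoa}{BMOA}

\renewcommand{\hat}{\widehat}

\begin{document}

\title{Summability and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical order of Ces\`aro summability of Taylor series in every non-extreme de Branges--Rovnyak space $\cH(b)$. It is governed by two explicit conditions on $b$, neither of which can be omitted. We also characterize, for every $\alpha>0$ and $1\le p<\infty$, the weights $w$ for which the Ces\`aro means of order $\alpha$ converge in the Hardy space $H^p(w)$. This gives the exact set of positive orders that work in $\cH(b)$ whenever $b$ and its Pythagorean mate form a corona pair. The proofs rest on a localized form of the classical limitation theorem, which, unlike the classical one, admits a converse.
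\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Consider a Banach space of holomorphic functions on the unit disk $\DD$ in which the polynomials are dense, and write $\sigma_n^\alpha(f)$ for the Ces\`aro means of order $\alpha\ge0$ of the Taylor series of $f$. The orders $\alpha$ such that $\sigma_n^\alpha(f)\to f$ in norm for every $f$ form a half-line, possibly empty. Its infimum is the \emph{critical order} of the space. The following results indicate what is known about this number.

\begin{enumerate}[(1)]
\item In a weighted Hardy space $H^p(w)$ with $1<p<\infty$, the order $0$ works exactly when $w$ is an $A_p$-weight \cite{HMW73}. Abel means in these spaces were studied by Rosenblum \cite{Ro62}, and multiplier theorems for $A_\infty$-weights can be found in \cite{ST89}.
\item In a Dirichlet space with superharmonic weight, every $\alpha>1/2$ works. The order $1/2$ fails in the local Dirichlet space, which is also a de Branges--Rovnyak space (see \cite{MPR21}, and \cite{GGR24} for higher-order analogues).
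\item In a de Branges--Rovnyak space $\cH(b)$, all orders may fail \cite{EFKMR16}. The limitation theorem of Ghara, Mashreghi and Ransford \cite{GMR24} says that the order $\alpha$ can work only if $\|z^n\|_{\cH(b)}=O(n^\alpha)$ (see also \cite{PR23}).
\item This necessary condition is far from sufficient. Ransford \cite{Ra26} has constructed a space $\cH(b)$ in which the monomials are bounded and yet no summability method converges.
\end{enumerate}

The problem put forward in \cite{GMR24} is to find which methods converge in a given space. We treat it for Ces\`aro methods in the spaces $\cH(b)$ and $H^p(w)$, with no regularity assumption on $b$ or $w$. The limitation theorem is a bound for the projection $P_n$ onto the $n$-th term of the series. It carries no information about where on the circle a function is large. We recover this information by placing a power of the resolvent of a shift $S$ on each side of $P_n$, which produces the rank-one operators
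\[
(I-\lambda S)^{-d}P_n(I-\lambda S)^{-d}\qquad(\lambda\in\DD).
\]
Summability gives a bound for their norms. Conversely, by averaging them over the argument of $\lambda$, one can rebuild the summation operators piece by piece, up to an error that comes from the failure of $S$ to be an isometry. The operator theory needed for this is collected in \S\ref{S:operator}, and the local limitation theorem and its converse are proved in \S\ref{S:summability}.

The remaining sections contain the main applications. In \S\ref{S:Hardy} we take $w=|a|^p$, where $a$ is outer and $1\le p<\infty$. We show that the means of order $\alpha>0$ converge in $H^p(w)$ if and only if, for some $\beta<\alpha$,
\[
\Bigl(\frac1{|I|}\int_I|a(\zeta)|^p\,dm\Bigr)^{1/p}
\Bigl(\frac1{|I|}\int_I|a(r\zeta)|^{-p'}\,dm\Bigr)^{1/p'}
\le C\Bigl(\frac{|I|}{1-r}\Bigr)^{\beta}
\]
for all arcs $I$ and all $r$ with $0<1-r\le|I|$ (Theorem~\ref{T:Hardy}). In \S\ref{S:H(b)} we find the critical order of every non-extreme space $\cH(b)$ (Theorem~\ref{T:H(b)}). For corona pairs, which include all rational symbols, we obtain a necessary and sufficient condition for each positive order (Theorem~\ref{T:corona}). For general $b$, the one order that our criterion leaves undecided is the critical order itself, and we show that both convergence and divergence occur there.

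\section{Operator theory}\label{S:operator}

All spaces are complex. We write $m$ for normalized Lebesgue measure on the unit circle $\TT$, we put $|I|:=m(I)$, and $\|\cdot\|_p$ is the norm of $L^p(m)$. The exponent conjugate to $p$ is $p'$, and $L^{p'}$-means are suprema when $p=1$. The notation $A\lesssim B$ means that $A\le CB$, where $C$ may depend on the space, on fixed exponents and on fixed cut-off functions, but on nothing else.

Let $1\le p<\infty$. We call an operator $S$ on a Banach space $X$ \emph{$p$-averaging} if, for every polynomial $G$ and all $x\in X$, $\psi\in X^*$, the following inequalities hold between functions of $\zeta\in\TT$:
\[
\bigl\|\,\|G(\zeta S)x\|\,\bigr\|_p\le\|G\|_p\|x\|,
\qquad
\bigl\|\,\|G(\zeta S)^*\psi\|\,\bigr\|_{p'}\le\|G\|_{p'}\|\psi\|.
\]

\begin{lemma}\label{L:average}
\begin{enumerate}[\normalfont(1)]
\item Every Hilbert-space contraction is $2$-averaging.
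\item If $w$ is a weight on $\TT$, then multiplication by $z$ is $p$-averaging on each of its closed invariant subspaces in $L^p(w\,dm)$.
\item If $S$ is $p$-averaging, $G_1,G_2$ are polynomials, and $(T_\zeta)_{\zeta\in\TT}$ is a norm-continuous family of operators, then
\[
\Bigl\|\int_\TT G_1(\zeta S)\,T_\zeta\,G_2(\zeta S)\,dm(\zeta)\Bigr\|
\le\|G_1\|_{p'}\|G_2\|_p\sup_\zeta\|T_\zeta\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Parseval's formula, $\int\|G(\zeta S)x\|^2\,dm=\sum_j|\hat G(j)|^2\|S^jx\|^2$. The same holds for the adjoint.

(2) Here $G(\zeta S)$ is multiplication by $G(\zeta z)$, so the first inequality follows from Fubini's theorem. If $\psi$ is represented by $h\in L^{p'}(w\,dm)$ of the same norm, then $G(\zeta S)^*\psi$ is represented by $G(\zeta z)h(z)$, and the second inequality follows likewise.

(3) Apply the integral to $x$, pair the result with $\psi$, and use H\"older's inequality in $\zeta$.
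\end{proof}

The next lemma is a truncated form of the Weiss conjecture for contractions, proved by Jacob and Partington \cite{JP01} and, in discrete time, by Harper \cite{Ha06}. We derive it from the reproducing kernel thesis for Hankel operators \cite{Bo84}, in the following version \cite[Theorem~1.1]{Tr12}. Let $(\gamma_k)_{k\ge0}$ be a square-summable sequence in a Hilbert space $H$, and let $\Gamma$ be the matrix $(\gamma_{j+k})$, acting from scalar sequences to $\ell^2(H)$. Then
\[
\|\Gamma:\ell^2\to\ell^2(H)\|\le2\sqrt e\,\sup_{\lambda\in\DD}(1-|\lambda|^2)^{1/2}\|\Gamma(1,\lambda,\lambda^2,\dots)\|.
\]

\begin{lemma}\label{L:Weiss}
Let $L$ be a contraction on a Hilbert space $H$, let $v\in H$, let $s\ge1$ and let $r:=e^{-1/s}$. Then, with an absolute constant $C$,
\[
\Bigl\|\sum_{0\le j<2s}y_jL^jv\Bigr\|
\le C\|y\|_{\ell^2}\sup_{\lambda\in\DD}(1-|\lambda|)^{1/2}\|(I-\lambda rL)^{-1}v\|
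\qquad(y\in\ell^2).
\]
\end{lemma}

\begin{proof}
Set $T:=rL$ and $D:=(I-T^*T)^{1/2}$. Since $\|T\|<1$, the map $h\mapsto(DT^kh)_{k\ge0}$ is an isometry of $H$ into $\ell^2(H)$. It sends $\sum_jx_jT^jv$ to $\Gamma x$, where $\gamma_k:=DT^kv$. Apply the estimate above with $x_j:=r^{-j}y_j$ for $j<2s$, noting that $r^{-j}\le e^2$.
\end{proof}

\section{Summability}\label{S:summability}

\subsection{The set-up and the main theorems}\label{S:setup}

Let $X$ be a Banach space, and let $(e_k)_{k\ge0}$ in $X$ and $(\psi_k)_{k\ge0}$ in $X^*$ satisfy $\psi_k(e_j)=\delta_{jk}$. We assume that the $e_k$ span a dense subspace, and that there is a contraction $S$ on $X$ with $Se_k=e_{k+1}$ for all $k$. Put $P_kx:=\psi_k(x)e_k$ for $k\ge0$, and $P_k:=0$ for $k<0$. Checking on the vectors $e_j$, we see that
\begin{equation}\label{E:commute}
P_kS=SP_{k-1}\qquad(k\in\ZZ).
\end{equation}
If $c=(c_k)_{k\in\ZZ}$ vanishes for all large positive $k$, we write $D_c:=\sum_kc_kP_k$.

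For $\gamma\in\RR$, define $A_k^\gamma$ by $\sum_{k\ge0}A_k^\gamma t^k=(1-t)^{-\gamma-1}$, with $A_k^\gamma:=0$ for $k<0$. Recall that $|A_k^\gamma|\lesssim(k+1)^\gamma$ for $k\ge0$, and that $A_k^\gamma\asymp(k+1)^\gamma$ if $\gamma>-1$. The Ces\`aro means of order $\alpha\ge0$ are
\[
\sigma_n^\alpha:=\frac1{A_n^\alpha}\sum_{k=0}^nA_{n-k}^\alpha P_k .
\]
We say that $\sigma^\alpha$ \emph{converges} in $X$ if $\|\sigma_n^\alpha x-x\|\to0$ for all $x\in X$. By density and the Banach--Steinhaus theorem, this is equivalent to $\sup_n\|\sigma_n^\alpha\|<\infty$.

Given an integer $d\ge1$, set
\[
\Pi_{n,\lambda}:=(I-\lambda S)^{-d}P_n(I-\lambda S)^{-d}\qquad(n\ge0,\ \lambda\in\DD).
\]
For $\beta\ge0$, the \emph{local limitation condition} is
\begin{equation}\tag{$L_\beta$}
\|\Pi_{n,\lambda}\|\lesssim\frac{(1+n(1-|\lambda|))^\beta}{(1-|\lambda|)^{2d-1}}
\qquad(n\ge0,\ \lambda\in\DD).
\end{equation}
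The purpose of this section is to prove the following two theorems.

\begin{theorem}\label{T:limitation}
Let $\alpha\ge0$. If $\sigma^\alpha$ converges in $X$, then $(L_\alpha)$ holds for every integer $d\ge\alpha+1$.
\end{theorem}

\begin{theorem}\label{T:converse}
Let $\beta\ge0$, and suppose that $(L_\beta)$ holds for some $d\ge1$. Suppose also that one of the following holds:
\begin{enumerate}[\normalfont(a)]
\item $S$ is a $p$-averaging isometry, for some $p$;
\item $X$ is a Hilbert space, $I-S^*S=\sum_{i=1}^N\langle\cdot,u_i\rangle u_i$ with $N<\infty$, and each of the vectors $u=u_i$ satisfies
\begin{equation}\tag{$T_\beta$}
\|(\sigma_n^\beta)^*(I-\lambda S^*)^{-1}u\|\lesssim(1-|\lambda|)^{-1/2}
\qquad(n\ge0,\ \lambda\in\DD).
\end{equation}
\end{enumerate}
Then $\sigma^\alpha$ converges in $X$ for every $\alpha>\beta$.
\end{theorem}

\begin{remarks}
(1) For $\lambda=0$, Theorem~\ref{T:limitation} says that $\|P_n\|=O(n^\alpha)$. This is the limitation theorem for Ces\`aro means in \cite[\S3]{GMR24}.

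(2) In (b), the adjoints are Hilbert-space adjoints. The testing condition $(T_\beta)$ is necessary for the convergence of $\sigma^\beta$. Indeed,
\begin{equation}\label{E:Bessel}
\sum_{i=1}^N\sum_{0\le j<t}|\langle S^jx,u_i\rangle|^2=\|x\|^2-\|S^tx\|^2\le\|x\|^2\qquad(t\ge1),
\end{equation}
so $\|(I-\lambda S^*)^{-1}u_i\|\le(1-|\lambda|^2)^{-1/2}$ by the Cauchy--Schwarz inequality.
\end{remarks}

\subsection{Smooth multipliers}\label{S:windows}

Both proofs pass through multipliers that are smooth on a scale $s$ and supported near a frequency $n$. Here and below, $s\ge1$ and $n\ge0$ are integers. For $c\in\ell^1(\ZZ)$, an integer $\nu\ge0$ and $\zeta\in\TT$, put
\begin{gather*}
(\Delta c)_k:=c_k-c_{k+1},\qquad
[c]_{s,\nu}:=\max_{0\le l\le\nu}s^{l-1}\|\Delta^lc\|_{\ell^1},\\
\hat c(\zeta):=\sum_kc_k\zeta^{-k},\qquad c^\zeta:=(c_k\zeta^k)_{k\in\ZZ}.
\end{gather*}
We shall often use the Leibniz formula
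\begin{equation}\label{E:Leibniz}
\Delta^l(xy)_k=\sum_{i=0}^l\binom li(\Delta^ix)_k(\Delta^{l-i}y)_{k+i}.
\end{equation}
We fix a smooth function $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and we put $\eta(x):=\chi(x)-\chi(2x)$.

\begin{lemma}\label{L:windows}
Let $c\in\ell^1(\ZZ)$.
\begin{enumerate}[\normalfont(1)]
\item $|\hat c(\zeta)|\lesssim[c]_{s,\nu}\,s(1+s|1-\zeta|)^{-\nu}$.
\item $[c^\zeta]_{s,\nu}\lesssim[c]_{s,\nu}(1+s|1-\zeta|)^\nu$.
\item If $c_k=\omega((k-n)/s)$, where $\omega$ is a fixed Schwartz function, then $[c]_{s,\nu}\lesssim1$.
\item If $c_k=0$ for $k>n$, and if $\alpha\ge0$ and $\nu\ge\alpha+1$, then
\[
D_c=\sum_{j=0}^n\mu_j\sigma_j^\alpha,
\quad\text{where}\quad
\sum_{j=0}^n|\mu_j|\lesssim[c]_{s,\nu}(1+n/s)^\alpha.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $|1-\zeta|^l|\hat c(\zeta)|\le\|\Delta^lc\|_{\ell^1}$. Part (2) follows from \eqref{E:Leibniz}, and part (3) from the mean-value theorem.

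Part (4) is the classical fractional summation by parts (see \cite{Tr73}). Define $(\Delta^\gamma c)_k:=\sum_{j\ge0}A_j^{-\gamma-1}c_{k+j}$, a finite sum. Then $c_k=\sum_{j=k}^nA_{j-k}^\alpha(\Delta^{\alpha+1}c)_j$, so we may take $\mu_j:=A_j^\alpha(\Delta^{\alpha+1}c)_j$. It remains to see that $\|\Delta^{\alpha+1}c\|_{\ell^1}\lesssim s^{-\alpha}[c]_{s,\nu}$. This is clear if $\alpha$ is an integer. Otherwise, write $\alpha+1=l+\theta$ with $l$ an integer and $0<\theta<1$, and let $y:=\Delta^lc$. Since $\sum_jA_j^{-\theta-1}=0$, we have
\[
\|\Delta^\theta y\|_{\ell^1}
\lesssim\sum_{j\ge1}j^{-1-\theta}\min\bigl(\|y\|_{\ell^1},\,j\|\Delta y\|_{\ell^1}\bigr)
\lesssim s^{-\theta}\|y\|_{\ell^1}+s^{1-\theta}\|\Delta y\|_{\ell^1},
\]
which gives the required bound because $l+1\le\nu$.
\end{proof}

By part (4), if $\sigma^\beta$ converges and $\nu\ge\beta+1$, then
\begin{equation}\tag{$W_{\beta,\nu}$}
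\|D_c\|\lesssim[c]_{s,\nu}(1+n/s)^\beta
\quad\text{whenever $c$ is supported in $[n-s,n]$.}
\end{equation}
A dyadic decomposition, of the kind familiar from Bochner--Riesz means, nearly reverses this implication.

\begin{lemma}\label{L:dyadic}
If $(W_{\beta,\nu})$ holds for some $\nu$, then $\sigma^\alpha$ converges for all $\alpha>\beta$.
\end{lemma}

\begin{proof}
We have $\sum_{i\ge0}\eta(2^{-i}x)=1$ for $x\ge1$. Hence
\[
A_n^\alpha\sigma_n^\alpha=\sum_{i\ge0}D_{c^{(i)}},
\quad\text{where}\quad
c^{(i)}_k:=A_{n-k}^\alpha\,\eta\bigl(2^{-i}(n-k+1)\bigr).
\]
With $s:=2^{i+1}$, the sequence $c^{(i)}$ is supported in $[n-s,n]$, and $D_{c^{(i)}}=0$ unless $s\le4(n+1)$. The $l$-th difference of $k\mapsto A_{n-k}^\alpha$ is $A_{n-k}^{\alpha-l}$, and $n-k+1\asymp s$ on the support of $c^{(i)}$. So \eqref{E:Leibniz} gives $[c^{(i)}]_{s,\nu}\lesssim s^\alpha$ (for bounded $s$ this is trivial). Summing over powers of two, we obtain
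\[
A_n^\alpha\|\sigma_n^\alpha\|\lesssim\sum_{s\le4(n+1)}s^\alpha\Bigl(\frac{n+1}s\Bigr)^\beta\lesssim(n+1)^\alpha.\qedhere
\]
\end{proof}

\subsection{The local limitation theorem}

Theorem~\ref{T:limitation} follows from Lemma~\ref{L:windows}\,(4) and the next lemma.

\begin{lemma}\label{L:WtoL}
Let $d\ge\beta+1$. Then $(W_{\beta,d})$ implies $(L_\beta)$ for this $d$. It even suffices to assume $(W_{\beta,d})$ with $\|S^{s-1}D_c\|$ in place of $\|D_c\|$.
\end{lemma}

\begin{proof}
By \eqref{E:commute}, we have $S^iP_nS^j=S^{i+j}P_{n-j}$. Expanding both resolvents therefore gives
\[
\Pi_{n,\lambda}=\sum_{t\ge0}\lambda^tS^tD_{c^{(t)}},
\quad\text{where}\quad
c^{(t)}_k:=A_{n-k}^{d-1}A_{t-n+k}^{d-1}.
\]
The sequence $c^{(t)}$ is supported in $[n-t,n]$. For $l\le d$, formula \eqref{E:Leibniz} yields
\[
\|\Delta^lc^{(t)}\|_{\ell^1}
\le\sum_{i=0}^l\binom li\sum_{k\in\ZZ}A_{n-k}^{d-1-i}A_{t+l-n+k}^{d-1-l+i}
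=2^lA_{t+l}^{2d-1-l}.
\]
Here all the terms are non-negative, because the upper indices are at least $-1$. Thus $[c^{(t)}]_{t+1,d}\lesssim(t+1)^{2d-2}$. As $2d-2-\beta\ge0$, we conclude that
\[
\|\Pi_{n,\lambda}\|
\lesssim\sum_{t\ge0}|\lambda|^t(t+1)^{2d-2}\Bigl(1+\frac n{t+1}\Bigr)^\beta
\lesssim\frac{(1+n(1-|\lambda|))^\beta}{(1-|\lambda|)^{2d-1}}.\qedhere
\]
\end{proof}

\subsection{The converse}

The first step is to recover a shifted multiplier from the operators $\Pi_{n,\lambda}$.

\begin{lemma}\label{L:shifted}
Suppose that $S$ is $p$-averaging and that $(L_\beta)$ holds for some $d\ge1$. If $c$ is supported in $[n-s,n]$, then
\[
\|S^{2s}D_c\|\lesssim[c]_{s,d+2}(1+n/s)^\beta.
\]
\end{lemma}

\begin{proof}
We may suppose that $[c]_{s,d+2}=1$. Fix a smooth function $\omega$ supported in $[0,3]$ and equal to $1$ on $[1,2]$. Let $r:=e^{-1/s}$, and define polynomials
\[
F_1(z):=\sum_{i\ge0}\omega(i/s)z^i,\qquad
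F_2(z):=\sum_{j=0}^sc_{n-j}z^j,\qquad
G_l(z):=(1-rz)^dF_l(z).
\]
For $\zeta\in\TT$, we then have
\[
G_1(\zeta S)\Pi_{n,r\zeta}G_2(\zeta S)=F_1(\zeta S)P_nF_2(\zeta S)
=\sum_{i,j}\omega(i/s)c_{n-j}\zeta^{i+j}S^{i+j}P_{n-j}.
\]
If $i+j=2s$ and $0\le j\le s$, then $\omega(i/s)=1$. Extracting the coefficient of $\zeta^{2s}$, we find that
\[
S^{2s}D_c=\int_\TT G_1(\zeta S)\,\zeta^{-2s}\Pi_{n,r\zeta}\,G_2(\zeta S)\,dm(\zeta).
\]
Now $|1-r\zeta|\le s^{-1}(1+s|1-\zeta|)$, so Lemma~\ref{L:windows}\,(1),(3) gives
\[
|G_l(\zeta)|\lesssim s^{1-d}(1+s|1-\zeta|)^{-2}\qquad(l=1,2).
\]
Hence $\|G_1\|_{p'}\|G_2\|_p\lesssim s^{1-2d}$. Also $\|\Pi_{n,r\zeta}\|\lesssim s^{2d-1}(1+n/s)^\beta$, by $(L_\beta)$. The result follows from Lemma~\ref{L:average}\,(3).
\end{proof}

When $S$ is not an isometry, we must account for what is lost in applying $S^{2s}$. Suppose that $X$ is a Hilbert space. Write $L:=S^*$ and $D_c':=\sum_kc_kP_k^*=(D_{\overline c})^*$. By \eqref{E:commute},
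\begin{equation}\label{E:commute*}
L^jD_c'=D_{c(\cdot+j)}'L^j\qquad(j\ge0).
\end{equation}

\begin{lemma}\label{L:defect}
Let $X$ be a Hilbert space, let $u\in X$ satisfy $(T_\beta)$, and let $\nu\ge\beta+1$ be an integer. If $c$ is supported in $[n-s,n]$, then
\[
\Bigl\|\sum_{0\le j<2s}y_jD_c'L^ju\Bigr\|\lesssim[c]_{s,\nu+2}(1+n/s)^\beta\|y\|_{\ell^2}\qquad(y\in\ell^2).
\]
\end{lemma}

\begin{proof}
Put $B:=(1+n/s)^\beta$, $r:=e^{-1/s}$ and $x_k:=(k-n)/s$. Fix a smooth function $\omega$ supported in $[-2,3]$ and equal to $1$ on $[-1,2]$. Define three sequences by
\[
f_k:=\omega(x_k),\qquad g_k:=e^{-x_k}\omega(x_k),\qquad h_k:=e^{x_k}\chi(x_k-2).
\]
Lemma~\ref{L:windows}\,(3) applies to each of them.

If $j\ge0$ and $f_{k+j}\ne0$, then $x_k\le3$, and so $h_k=e^{x_k}$. It follows that $r^jf_{k+j}=h_kg_{k+j}$ for all $j\ge0$ and $k\in\ZZ$. By Fourier inversion,
\[
r^jf^\zeta_{k+j}=\int_\TT\hat g(\xi)(\zeta\xi)^jh_k^{\zeta\xi}\,dm(\xi)\qquad(\zeta\in\TT).
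\]
Together with \eqref{E:commute*}, this gives
\[
(I-\lambda rL)^{-1}D'_{f^\zeta}u
=\int_\TT\hat g(\xi)\,D'_{h^{\zeta\xi}}(I-\lambda\zeta\xi L)^{-1}u\,dm(\xi)\qquad(\lambda\in\DD).
\]
Since $h_k=0$ for $k>n+4s$, Lemma~\ref{L:windows}\,(2),(4) and $(T_\beta)$ show that
\[
\|D'_{h^{\zeta\xi}}(I-\lambda\zeta\xi L)^{-1}u\|
\lesssim B(1+s|1-\zeta|)^\nu(1+s|1-\xi|)^\nu(1-|\lambda|)^{-1/2}.
\]
By Lemma~\ref{L:windows}\,(1), we have $\int|\hat g(\xi)|(1+s|1-\xi|)^\nu\,dm(\xi)\lesssim1$. We can therefore apply Lemma~\ref{L:Weiss} to $v:=D'_{f^\zeta}u$, and obtain
\begin{equation}\label{E:afterWeiss}
\Bigl\|\sum_{0\le j<2s}y_j\zeta^{-j}L^jD'_{f^\zeta}u\Bigr\|\lesssim B(1+s|1-\zeta|)^\nu\|y\|_{\ell^2}.
\end{equation}

Finally, for $0\le j<2s$, we have $f=1$ on the support of $c(\cdot-j)$. Hence
\[
D_c'L^ju=L^jD'_{c(\cdot-j)}u=\int_\TT\hat c(\zeta)\zeta^{-j}L^jD'_{f^\zeta}u\,dm(\zeta).
\]
Multiply by $y_j$, sum over $j$, and use \eqref{E:afterWeiss} and Lemma~\ref{L:windows}\,(1).
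\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:converse}]
By Lemma~\ref{L:dyadic}, it is enough to establish $(W_{\beta,\nu})$ for some $\nu$. In case (a), we have $\|D_c\|=\|S^{2s}D_c\|$, and Lemma~\ref{L:shifted} applies.

In case (b), we use the identity $I=L^{2s}S^{2s}+\sum_{0\le j<2s}L^j(I-LS)S^j$. It gives
\[
D_c'x=(S^{2s}D_{\overline c})^*S^{2s}x+\sum_{i=1}^N\sum_{0\le j<2s}\langle S^jx,u_i\rangle D_c'L^ju_i\qquad(x\in X).
\]
The first term is estimated by Lemmas~\ref{L:average}\,(1) and~\ref{L:shifted}, and the second by \eqref{E:Bessel} and Lemma~\ref{L:defect}. As $\|D_c'\|=\|D_{\overline c}\|$, we obtain $(W_{\beta,\nu})$ for all large $\nu$.
\end{proof}

\section{Applications in weighted Hardy spaces}\label{S:Hardy}

\subsection{The main equivalence}

Let $1\le p<\infty$, and let $w\ge0$ be a function on $\TT$ such that $w$ and $\log w$ are integrable. Let $a$ be the outer function with $a(0)>0$ and $|a|^p=w$ on $\TT$. The space $H^p(w)$ is the closure of the polynomials in $L^p(w\,dm)$, whose norm we denote by $\|\cdot\|$ in this section. By Beurling's theorem, $H^p(w)=\{G/a:G\in H^p\}$.

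The set-up of \S\ref{S:setup} applies with $e_k:=z^k$ and $\psi_k(f):=\hat f(k)$. The operator $S$ is multiplication by $z$, and it is a $p$-averaging isometry. For $\beta\ge0$, consider the condition
\begin{equation}\tag{$M_\beta$}
\Bigl(\frac1{|I|}\int_Iw\,dm\Bigr)^{1/p}
\Bigl(\frac1{|I|}\int_I\frac{dm(\zeta)}{|a(r\zeta)|^{p'}}\Bigr)^{1/p'}
\lesssim\Bigl(\frac{|I|}{1-r}\Bigr)^\beta,
\end{equation}
where $I$ runs over all arcs and $0<1-r\le|I|$.

\begin{theorem}\label{T:Hardy}
Let $1\le p<\infty$ and $\alpha>0$. The following statements are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $\sigma_n^\alpha(f)\to f$ in $H^p(w)$, for all $f\in H^p(w)$;
\item $(M_\beta)$ holds for some $\beta\in[0,\alpha)$.
\end{enumerate}
In particular, the set of positive orders for which {\normalfont(i)} holds is open.
\end{theorem}

The proof proceeds through four lemmas. The first identifies the local limitation condition, and the other three are needed to make the inequality $\beta<\alpha$ strict. We write $K_\lambda(z):=(1-\lambda z)^{-d}$ and $f_r(z):=f(rz)$.

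\begin{lemma}\label{L:LM}
Let $\beta\ge0$ and $d\ge\beta+2$. Then each of $(L_\beta)$ and $(M_\beta)$ is equivalent to
\begin{equation}\label{E:tails}
\|aK_\lambda\|_p\,\|(K_\lambda/a)_r\|_{p'}
\lesssim(1-|\lambda|)^{1-2d}\Bigl(1+\frac{1-|\lambda|}{1-r}\Bigr)^\beta
\qquad(\lambda\in\DD,\ 0\le r<1).
\end{equation}
\end{lemma}

\begin{proof}
Put $U:=K_\lambda/a$. Since $\Pi_{n,\lambda}f=\hat{(K_\lambda f)}(n)\,z^nK_\lambda$, we have
\[
\|\Pi_{n,\lambda}\|=\|aK_\lambda\|_p\,q_n,
\quad\text{where}\quad
q_n:=\sup\{|\hat{(UG)}(n)|:\|G\|_{H^p}\le1\}.
\]
By Cauchy's formula, $q_n\le r^{-n}\|U_r\|_{p'}$. Taking $r=n/(n+1)$, we see that \eqref{E:tails} implies $(L_\beta)$.

Conversely, let $h\in L^p(m)$, and let $G$ be $z^n$ times the $n$-th Fej\'er mean of the Fourier series of $h$. Then $\|G\|_{H^p}\le\|h\|_p$ and $\int\sigma_n^1(U)h\,dm=\hat{(UG)}(n)$. Thus $\|\sigma_n^1(U)\|_{p'}\le q_n$. Since
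\[
U_r=(1-r)^2\sum_{n\ge0}(n+1)r^n\sigma_n^1(U),
\]
it follows that $(L_\beta)$ implies \eqref{E:tails}.

Now write $\lambda=(1-\delta)\overline\zeta_0$ with $\zeta_0\in\TT$. For $j\ge0$, let $I_j$ be the arc with centre $\zeta_0$ and measure $\min(2^j\delta,1)$, and put $I_{-1}:=\emptyset$. If $0<1-r\le\delta$, then
\[
|K_\lambda(\zeta)|\asymp|K_\lambda(r\zeta)|\asymp(2^j\delta)^{-d}\qquad(\zeta\in I_j\setminus I_{j-1}).
\]
Restricting both integrals in \eqref{E:tails} to $I_0$ gives $(M_\beta)$. In the other direction, split the two integrals according to these sets, and apply $(M_\beta)$ to the arcs $I_{\max(j,l)}$. The left-hand side of \eqref{E:tails} is then at most a constant times
\[
\delta^{1-2d}\Bigl(\frac\delta{1-r}\Bigr)^\beta\sum_{j,l\ge0}2^{-d(j+l)}2^{(1+\beta)\max(j,l)},
\]
and the series converges. This proves \eqref{E:tails} when $1-r\le\delta$. The remaining case follows because $\|U_r\|_{p'}$ increases with $r$.
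\end{proof}

\begin{lemma}\label{L:BMO}
Suppose that $(M_\beta)$ holds for some $\beta$. Then there exists $\gamma\ge2$ such that
\begin{equation}\label{E:reverseJensen}
\int_\TT\frac{(1-|z|)^{\gamma-1}}{|1-\overline z\zeta|^\gamma}\,w(\zeta)\,dm(\zeta)\lesssim|a(z)|^p\qquad(z\in\DD).
\end{equation}
Moreover $\log w\in\bmo$, and so $\log a\in\bmoa$.
\end{lemma}

\begin{proof}
In \eqref{E:tails}, take $\lambda:=\overline z$ and $r:=(1+|z|)/2$. The standard pointwise estimate in $H^{p'}$ gives
\[
\|(K_\lambda/a)_r\|_{p'}\gtrsim(1-|z|)^{1/p'}\frac{|K_\lambda(z)|}{|a(z)|}\asymp\frac{(1-|z|)^{1/p'-d}}{|a(z)|}.
\]
Hence $\|aK_\lambda\|_p\lesssim(1-|z|)^{1/p-d}|a(z)|$, which is \eqref{E:reverseJensen} with $\gamma:=dp$.

Let $m_z$ be harmonic measure at $z$, and put
\[
v:=\log\frac w{|a(z)|^p},\qquad h(\zeta):=\frac{1-|z|}{|1-\overline z\zeta|}\le1.
\]
Then $v^+\le e^vh^{\gamma-2}+(\gamma-2)\log(1/h)$. By \eqref{E:reverseJensen}, we have $\int e^vh^{\gamma-2}\,dm_z\lesssim1$. Also $\int\log(1/h)\,dm_z=\log(1+|z|)$ and $\int v\,dm_z=0$. Therefore $\int|v|\,dm_z\lesssim1$ uniformly in $z$, and $\log w\in\bmo$.
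\end{proof}

Put $\tau:=\max(p,2)$. We use two known facts about unweighted Hardy spaces. First, the inequalities of Hardy--Littlewood ($p\le2$) and Littlewood--Paley ($p\ge2$) state that
\begin{equation}\label{E:LP}
\int_0^1(1-r)^{\tau-1}\|(\Phi')_r\|_p^\tau\,dr\lesssim\|\Phi\|_p^\tau\qquad(\Phi\in H^p)
\end{equation}
(see \cite{Pa14}). Second, if $g\in\bmoa$, then the operator $G\mapsto\int_0^zGg'$ is bounded on $H^p$ for $1\le p<\infty$ \cite{AS95}.

\begin{lemma}\label{L:LP}
Suppose that $(M_\beta)$ holds for some $\beta$, and let $\alpha>0$. Given a polynomial $F$, set
\[
F^{[i]}(z):=\sum_{j\ge1}\frac{\eta(2^{-i}j)}{A_j^\alpha}\hat F(j)z^j\qquad(i\ge0).
\]
Then $\sum_{i\ge0}(2^{\alpha i}\|F^{[i]}\|)^\tau\lesssim\|F\|^\tau$.
\end{lemma}

\begin{proof}
Let $s:=2^i$, and let $1/(4s)\le1-r\le1/(2s)$. On $\TT$, the function $F^{[i]}$ is the convolution of $\xi\mapsto r\xi F'(r\xi)$ with the kernel
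\[
k(\zeta):=\sum_{j\ge1}y_j\zeta^j,\qquad y_j:=\frac{\eta(j/s)}{j\,r^jA_j^\alpha}.
\]
We have $1/A_j^\alpha=\alpha\int_0^1t^j(1-t)^{\alpha-1}\,dt$. So, for $j\asymp s$, the $l$-th differences of $1/A_j^\alpha$, $1/j$ and $r^{-j}$ are $O(s^{-\alpha-l})$, $O(s^{-1-l})$ and $O(s^{-l})$ respectively. By \eqref{E:Leibniz}, it follows that $[y]_{s,\nu}\lesssim s^{-1-\alpha}$ for each $\nu$. With $\gamma$ as in Lemma~\ref{L:BMO}, Lemma~\ref{L:windows}\,(1) now gives
\[
|k(\zeta\overline\xi)|\lesssim s^{-1-\alpha}\frac{(1-r)^{\gamma-1}}{|1-r\overline\xi\zeta|^\gamma}.
\]
The last fraction has bounded integral with respect to $\xi$. By Jensen's inequality, Fubini's theorem and \eqref{E:reverseJensen}, we obtain
\[
2^{\alpha i}\|F^{[i]}\|\lesssim(1-r)\|(aF')_r\|_p.
\]
Raise this to the power $\tau$, average over the allowed values of $r$, and sum over $i$. The result is bounded by a constant times the left-hand side of \eqref{E:LP} for
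\[
\Phi:=aF-\int_0^z(aF)(\log a)',
\]
because $\Phi'=aF'$. Finally, $\|\Phi\|_p\lesssim\|aF\|_p=\|F\|$, since $\log a\in\bmoa$.
\end{proof}

The next lemma turns a summability estimate into an exponential gain. The device is the one used in Datko's stability theorem \cite{Da72}.

\begin{lemma}\label{L:improve}
Let $\alpha>0$ and $d\ge\alpha+2$. If $\sigma^\alpha$ converges in $H^p(w)$, then $(W_{\beta,d})$ holds for some $\beta\in(0,\alpha)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{T:limitation} and Lemma~\ref{L:LM}, condition $(M_\alpha)$ holds, so Lemma~\ref{L:LP} is available. For $i\ge0$, let $E_i$ be the space of trigonometric polynomials $u$ with $\hat u(k)=0$ for all $k<-2^i$. On trigonometric polynomials, define
\[
V_iu:=\sum_{k\in\ZZ}\chi(-2^{1-i}k)\hat u(k)z^k.
\]
Then $V_iu\in E_i$, and $V_i$ does not alter the coefficients with $k\ge-2^{i-1}$. In particular, $V_lV_i=V_l$ whenever $l<i$.

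The first step is to show that
\begin{equation}\label{E:key}
\sum_{i=0}^n\bigl(2^{\alpha(i-n)}\|V_iu\|\bigr)^\tau\lesssim\|u\|^\tau\qquad(u\in E_n).
\end{equation}
Let $N:=2^n$ and $F(z):=\sum_{j\ge0}A_j^\alpha\,\overline{\hat u(-j)}z^j$. On $\TT$ we have $A_N^\alpha\sigma_N^\alpha(z^Nu)=z^N\overline F$, so $\|F\|\lesssim2^{\alpha n}\|u\|$. Also $(V_{l+1}-V_l)u=\overline{F^{[l]}}$ and $V_{n+1}u=u$. Therefore
\[
2^{\alpha(i-n)}\|V_iu\|\le2^{\alpha(i-n)}\|u\|+2^{-\alpha n}\sum_{l=i}^n2^{\alpha(i-l)}\bigl(2^{\alpha l}\|F^{[l]}\|\bigr).
\]
Since $\alpha>0$, Young's inequality and Lemma~\ref{L:LP} give \eqref{E:key}.

The second step is to estimate the norm $\Lambda(l,n)$ of $V_l$ on $E_n$, for $l\le n$. By \eqref{E:key}, we have $\Lambda(l,n)\lesssim2^{\alpha(n-l)}$. So, if $u\in E_n$ and $l<i\le n$, then
\[
2^{\alpha(l-n)}\|V_lu\|=2^{\alpha(l-n)}\|V_lV_iu\|\lesssim2^{\alpha(i-n)}\|V_iu\|.
\]
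Inserting these $n-l$ inequalities into \eqref{E:key}, we get $\Lambda(l,n)\lesssim(n-l)^{-1/\tau}2^{\alpha(n-l)}$. Hence there is an integer $J>1/\alpha$ such that $\Lambda(l,l+J)\le2^{\alpha J-1}$ for all $l$. Put $\beta:=\alpha-1/J$. Since $\Lambda(l,n)\le\Lambda(l,i)\Lambda(i,n)$ for $l<i\le n$, iteration gives
\[
\Lambda(l,n)\lesssim2^{\beta(n-l)}\qquad(0\le l\le n).
\]

For the last step, let $N\ge0$ be arbitrary, let $c$ be supported in $[N-s,N]$, and let $g$ be a polynomial. Choose $l$ with $s\le2^{l-1}<2s$, and let $n$ be the least integer with $n\ge l$ and $2^n\ge N$. Then $u:=z^{-N}g\in E_n$, and $g_1:=z^{2^l}V_lu$ is a polynomial. With $c':=c(\cdot+N-2^l)$, we have $|D_cg|=|D_{c'}g_1|$ on $\TT$. As $c'_k=0$ for $k>2^l$, Lemma~\ref{L:windows}\,(4) gives $\|D_{c'}\|\lesssim[c]_{s,d}$. Hence
\[
\|D_cg\|\lesssim[c]_{s,d}\Lambda(l,n)\|g\|\lesssim[c]_{s,d}(1+N/s)^\beta\|g\|.\qedhere
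\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Hardy}]
Fix an integer $d\ge\alpha+2$. If (ii) holds, then (i) follows from Lemma~\ref{L:LM} and Theorem~\ref{T:converse}\,(a). If (i) holds, then Lemmas~\ref{L:improve} and~\ref{L:WtoL} give $(L_\beta)$ for some $\beta\in(0,\alpha)$, and Lemma~\ref{L:LM} gives (ii).
\end{proof}

\subsection{Muckenhoupt weights and distance weights}

We record two consequences. Both use the fact that, for a $\bmo$-function, the mean over an arc $I$ with centre $\zeta$ and the Poisson integral at $(1-|I|)\zeta$ differ by a bounded amount. For this, and for the Muckenhoupt classes $A_q$, see \cite[Chapter~VI]{Ga07} and \cite{ST89}.

\begin{corollary}
Some Ces\`aro method converges in $H^p(w)$ if and only if $w\in A_\infty$. If $\alpha>0$ and $w\in A_{p(1+\alpha)}$, then $\sigma^\alpha$ converges.
\end{corollary}

\begin{proof}
If some Ces\`aro method converges, then Lemma~\ref{L:BMO} shows that the arithmetic mean of $w$ over each arc is at most a constant times its geometric mean. This is the $A_\infty$-condition.

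As $A_\infty=\bigcup_qA_q$, it remains to prove the last statement. By the self-improvement of Muckenhoupt weights, $w\in A_q$ for some $q$ with $p<q<p(1+\alpha)$. Let $v:=w^{-1/(q-1)}$, and let $V(\zeta)$ be the mean of $v$ over the arc with centre $\zeta$ and measure $1-r$. Since $\log w\in\bmo$, Jensen's inequality gives
\[
|a(r\zeta)|^{-1}\lesssim V(\zeta)^{(q-1)/p}=V(\zeta)^{1/p'}V(\zeta)^{q/p-1}.
\]
Let $\mu$ be the mean of $v$ over $2I$. The mean of $V$ over $I$ is $O(\mu)$, and its supremum over $I$ is $O(\mu|I|/(1-r))$. So the $A_q$-condition on $2I$ gives $(M_\beta)$ with $\beta=q/p-1<\alpha$.
\end{proof}

The Assouad dimension $\dim_AE$ of a non-empty closed set $E\subset\TT$ can be defined as the infimum of those $t$ for which
\begin{equation}\label{E:Assouad}
m\{\zeta\in I:\dist(\zeta,E)<\delta\}\lesssim|I|(\delta/|I|)^{1-t}
\qquad(I\text{ an arc},\ 0<\delta\le|I|).
\end{equation}

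\begin{corollary}\label{C:Assouad}
Let $\dim_AE<1$, let $\gamma>0$, and let $w:=\dist(\cdot,E)^{\gamma p}$. For $\alpha>0$, the method $\sigma^\alpha$ converges in $H^p(w)$ if and only if
\[
\alpha>\gamma-(1-\dim_AE)/p'.
\]
\end{corollary}

\begin{proof}
By \eqref{E:Assouad} with some $t<1$, the mean over $I$ of
\[
\bigl|\log\dist(\cdot,E)-\log(|I|+\dist(I,E))\bigr|
\]
is bounded independently of $I$. Hence $\log w\in\bmo$ and $|a(r\zeta)|\asymp(\delta+\dist(\zeta,E))^\gamma$, where $\delta:=1-r$. If $\dist(I,E)\ge|I|$, then the left-hand side of $(M_\beta)$ is bounded. Otherwise it is comparable to the $L^{p'}$-mean over $I$ of
\[
\Bigl(\frac{|I|}{\delta+\dist(\cdot,E)}\Bigr)^\gamma.
\]
Splitting $I$ according to the dyadic size of the denominator, we see that \eqref{E:Assouad} implies $(M_\beta)$ for all positive $\beta>\gamma-(1-t)/p'$. Conversely, keeping only the set where $\dist(\cdot,E)<\delta$, we see that $(M_\beta)$ implies \eqref{E:Assouad} with $1-t=(\gamma-\beta)p'$ if $p>1$, and implies $\beta\ge\gamma$ if $p=1$. Now apply Theorem~\ref{T:Hardy}.
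\end{proof}

\section{Applications in de Branges--Rovnyak spaces}\label{S:H(b)}

\subsection{The critical order}

Let $b$ be a non-extreme point of the unit ball of $H^\infty$. Let $a$ be its Pythagorean mate, that is, the outer function with $a(0)>0$ and $|a|^2+|b|^2=1$ on $\TT$, and put $\phi:=b/a$. Every function $\phi$ in the Smirnov class arises in this way. We write $Lf:=(f-f(0))/z$ and $T_{\overline g}:=\sum_j\overline{\hat g(j)}L^j$. When $g\in H^\infty$, the latter stands for the usual Toeplitz operator on $H^2$.

The space $\cH(b)$ is the range of $(I-T_bT_{\overline b})^{1/2}$, with the range norm $\|\cdot\|_b$. We need the following facts, for which see \cite[Chapters~II and~IV]{Sa94} and \cite{CGR10}. The polynomials are dense in $\cH(b)$. The operator $L$ is a contraction on $\cH(b)$, the function $Lb$ belongs to $\cH(b)$, and
\[
I-LL^*=\langle\cdot,Lb\rangle_b\,Lb.
\]
Lastly, if $f$ is holomorphic in a neighbourhood of $\overline\DD$, then $f\in\cH(b)$ and
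\begin{equation}\label{E:norm}
\|f\|_b^2=\|f\|_2^2+\|T_{\overline\phi}f\|_2^2.
\end{equation}

In this section, $\sigma_n^\alpha$ and $s_n:=\sigma_n^0$ act on Taylor series. Given an integer $d\ge1$, we put $K_\lambda(z):=(1-\lambda z)^{-d}$ as before, and $\kappa_\lambda:=K_\lambda/\|K_\lambda\|_2$.

\begin{theorem}\label{T:H(b)}
Let $b$ be any non-extreme point of the unit ball of $H^\infty$. For $\beta\ge0$, consider the following estimates, required for all $n\ge0$ and $\lambda\in\DD$:
\begin{align}
\|s_n(\phi\kappa_\lambda)\|_2^2\,\bigl(1-\|T_{\overline b}(z^n\kappa_\lambda)\|_2^2\bigr)
&\lesssim\bigl(1+n(1-|\lambda|)\bigr)^{2\beta},\label{E:Lb}\\
\Bigl\|\sigma_n^\beta\Bigl(\frac{b-b(\lambda)}{z-\lambda}\Bigr)\Bigr\|_b^2
&\lesssim\frac1{1-|\lambda|}.\label{E:Tb}
\end{align}
\begin{enumerate}[\normalfont(1)]
\item If $\sigma^\beta$ converges in $\cH(b)$, then \eqref{E:Tb} holds, and \eqref{E:Lb} holds for every $d\ge\beta+1$.
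\item If \eqref{E:Tb} holds, and \eqref{E:Lb} holds for some $d\ge1$, then $\sigma^\alpha$ converges in $\cH(b)$ for every $\alpha>\beta$.
\end{enumerate}
Thus the critical order of $\cH(b)$ is the infimum of those $\beta$ that satisfy the hypothesis of {\normalfont(2)}. Some Ces\`aro method converges if and only if there is such a $\beta$.
\end{theorem}

\begin{proof}
We apply \S\ref{S:summability} to the system dual to the monomials, as in \cite[\S6]{GMR24}. Let $X:=\cH(b)$ and $S:=L^*$. Let $e_k$ be the element of $\cH(b)$ with $\langle f,e_k\rangle_b=\hat f(k)$ for all $f$, and let $\psi_k:=\langle\cdot,z^k\rangle_b$. Then the $e_k$ span a dense subspace, $Se_k=e_{k+1}$, and $P_k^*f=\hat f(k)z^k$. So the Ces\`aro means of Taylor series are the adjoints of the means in \S\ref{S:summability}. Since polynomials are dense, one family converges if and only if the other does.

We are in case (b) of Theorem~\ref{T:converse}, with the single vector $u=Lb$. As $(I-\lambda L)^{-1}Lb=(b-b(\lambda))/(z-\lambda)$, condition $(T_\beta)$ is \eqref{E:Tb}.

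Next, we have
\[
\Pi_{n,\lambda}^*f=\langle f,z^nK_\lambda\rangle_{H^2}\;T_{\overline{K_\lambda}}z^n\qquad(f\in\cH(b)).
\]
By the definition of the range norm, the functional $\langle\cdot,g\rangle_{H^2}$ on $\cH(b)$ has squared norm $\|g\|_2^2-\|T_{\overline b}g\|_2^2$. By \eqref{E:norm}, we have $\|T_{\overline{K_\lambda}}z^n\|_b^2=\|s_n(K_\lambda)\|_2^2+\|s_n(\phi K_\lambda)\|_2^2$. Therefore
\[
\frac{\|\Pi_{n,\lambda}\|^2}{\|K_\lambda\|_2^4}
=\bigl(\|s_n(\kappa_\lambda)\|_2^2+\|s_n(\phi\kappa_\lambda)\|_2^2\bigr)\bigl(1-\|T_{\overline b}(z^n\kappa_\lambda)\|_2^2\bigr).
\]
The right-hand side differs from the left-hand side of \eqref{E:Lb} by at most $1$, and $\|K_\lambda\|_2^2\asymp(1-|\lambda|)^{1-2d}$. Hence $(L_\beta)$ is equivalent to \eqref{E:Lb}. The result follows from Theorems~\ref{T:limitation} and~\ref{T:converse} and the remarks after them.
\end{proof}

\begin{remarks}
(1) Both conditions are explicit in terms of the Taylor coefficients of $b$ and $\phi$. For $\lambda=0$, condition \eqref{E:Lb} reduces to $\|z^n\|_b=O(n^\beta)$, the necessary condition of \cite{GMR24}. The example in \cite{Ra26} satisfies this last condition with $\beta=0$.

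(2) The same choice of $S,e_k,\psi_k$ works in any Hilbert space of holomorphic functions with dense polynomials on which $L$ is a contraction and $I-LL^*$ has finite rank. So $(L_\beta)$ and $(T_\beta)$ also determine the critical order in those finite-rank spaces $\cH[B]$ of Aleman and Malman \cite{AM19} in which polynomials are dense.
\end{remarks}

Condition \eqref{E:Lb} has a consequence that is convenient for proving divergence.

\begin{corollary}\label{C:necessary}
If $\beta\ge0$ and $\sigma^\beta$ converges in $\cH(b)$, then, for all arcs $I$ and all $r$ with $0<1-r\le|I|$,
\[
\Bigl(\frac1{|I|}\int_I(1-|b|^2)\,dm\Bigr)\Bigl(\frac1{|I|}\int_I|\phi(r\zeta)|^2\,dm(\zeta)\Bigr)
\lesssim\Bigl(\frac{|I|}{1-r}\Bigr)^{2\beta}.
\]
\end{corollary}

\begin{proof}
The second factor in \eqref{E:Lb} is at least $\|a\kappa_\lambda\|_2^2$. Also
\[
\|(\phi\kappa_\lambda)_r\|_2^2=(1-r^2)\sum_{n\ge0}r^{2n}\|s_n(\phi\kappa_\lambda)\|_2^2.
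\]
Hence $\|a\kappa_\lambda\|_2\|(\phi\kappa_\lambda)_r\|_2\lesssim(1+(1-|\lambda|)/(1-r))^\beta$. Choose $\lambda$ so that $I=I_0$ in the proof of Lemma~\ref{L:LM}, and restrict both integrals to $I$.
\end{proof}

\subsection{Corona pairs}

We say that $(a,b)$ is a \emph{corona pair} if $\inf_\DD(|a|+|b|)>0$. In this case the testing condition disappears, and a positive critical order always fails.

\begin{theorem}\label{T:corona}
Let $(a,b)$ be a corona pair, and let $\alpha>0$. The following statements are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $\sigma_n^\alpha(f)\to f$ in $\cH(b)$, for all $f\in\cH(b)$;
\item there exists $\beta\in[0,\alpha)$ such that, for all arcs $I$ and all $r$ with $0<1-r\le|I|$,
\[
\Bigl(\frac1{|I|}\int_I|a|^2\,dm\Bigr)\Bigl(\frac1{|I|}\int_I\frac{dm(\zeta)}{|a(r\zeta)|^2}\Bigr)
\lesssim\Bigl(\frac{|I|}{1-r}\Bigr)^{2\beta}.
\]
\end{enumerate}
\end{theorem}

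\begin{proof}
It is known that $\cH(b)$ is then the range of $T_{\overline a}$ \cite{Sa94}, and hence dual to $H^2(|a|^2)$. We recall the argument. The map $y\mapsto f:=T_{\overline a}y$ is a bijection of the polynomials, and $T_{\overline\phi}f=T_{\overline b}y$. By \eqref{E:norm} and the corona theorem,
\[
\|f\|_b^2=\|T_{\overline a}y\|_2^2+\|T_{\overline b}y\|_2^2\asymp\|y\|_2^2.
\]
For polynomials $g$, we have $\langle f,g\rangle_{H^2}=\langle y,ag\rangle_{H^2}$, and the functions $ag$ are dense in $H^2$. So, up to constants, the norms of $\cH(b)$ and $H^2(|a|^2)$ are dual to each other on the polynomials. Since $\sigma_n^\alpha$ is symmetric for the $H^2$-pairing, its norms on the two spaces are comparable. Now apply Theorem~\ref{T:Hardy} with $p=2$.
\end{proof}

\begin{corollary}\label{C:rational}
Let $\alpha>0$.
\begin{enumerate}[\normalfont(1)]
\item Let $b$ be rational and non-extreme, and let $k\ge0$ be the largest multiplicity of a zero of $a$ on $\TT$. Then $\sigma^\alpha$ converges in $\cH(b)$ if and only if $\alpha>k-1/2$.
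\item Let $\dim_AE<1$ and $\gamma>0$, and let $b$ be outer with $1-|b|^2=(\dist(\cdot,E)/4)^{2\gamma}$ on $\TT$. Then $\sigma^\alpha$ converges in $\cH(b)$ if and only if $\alpha>\gamma-(1-\dim_AE)/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The function $a$ is rational and has no zeros in $\DD$, so $(a,b)$ is a corona pair. If $k=0$, then (ii) holds with $\beta=0$. Let $k\ge1$. Near a zero $\zeta_0\in\TT$ of multiplicity $l$, we have $|a(z)|\asymp|z-\zeta_0|^l$. It follows that the product in (ii) is $O((|I|/(1-r))^{2k-1})$, and that it is of exactly this order for small arcs centred at a zero of multiplicity $k$.

(2) Here $|b|$ is bounded below on $\DD$, so $(a,b)$ is a corona pair, and Corollary~\ref{C:Assouad} applies.
\end{proof}

\begin{remark}
The case $k=1$ contains the result of \cite{MPR21} on the local Dirichlet space. For rational $b$, the difference quotients in \eqref{E:Tb} are holomorphic and uniformly bounded on a fixed disk of radius larger than $1$, so \eqref{E:Tb} holds for every $\beta\ge0$. Thus \eqref{E:Lb} cannot be omitted from Theorem~\ref{T:H(b)}\,(2). When $k\ge1$, Lemma~\ref{L:LM} and the duality above show that \eqref{E:Lb} holds with $\beta=k-1/2$. So one cannot take $\alpha=\beta$ in Theorem~\ref{T:H(b)}\,(2) either.
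\end{remark}

\subsection{Two examples}

We finish by showing that both special features of Theorem~\ref{T:corona} depend on the corona hypothesis.

\begin{proposition}\label{P:examples}
\begin{enumerate}[\normalfont(1)]
\item For each $\alpha\in(0,1]$, there is a non-extreme $b$ such that $\sigma^\beta$ converges in $\cH(b)$ exactly when $\beta\ge\alpha$.
\item There is a non-extreme $b$ that satisfies \eqref{E:Lb} for some $\beta$ and $d$, but for which no Ces\`aro method converges in $\cH(b)$.
\end{enumerate}
\end{proposition}

The two examples share a construction. Fix disjoint arcs $I_j$ $(j\ge1)$ with centres $\zeta_j$, and let $\Omega_j:=\{z\in\overline\DD:|z-\zeta_j|<|I_j|\}$. These sets are disjoint, and $\dist(\Omega_j,\TT\setminus I_j)\ge|I_j|$. Given an increasing sequence of integers $m_j\ge2$, set
\[
r_j:=1-\frac1{m_j},\qquad h_j(z):=\frac{1-r_j}{1-r_j\overline\zeta_jz}.
\]
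Then $|h_j|\le1$ and $\|h_j\|_2\asymp m_j^{-1/2}$. For fixed $j$, we have $h_j=O(1/m_j)$ off $\Omega_j$ as $m_j\to\infty$. We may therefore choose $m_j$ so large that $m_j|I_j|>2\pi$, that $4^j\|h_j\|_2\le2^{-j}|I_j|$, and that $|h_j|\le\|h_j\|_2$ on $\overline\DD\setminus\Omega_j$.

Let $\phi_j$ be rational functions with $|\phi_j|\le4^j|h_j|$ on $\overline\DD$. In particular, $|\phi_j|\le2^{-j}$ off $\Omega_j$. Let $b$ correspond to $\phi:=\sum_j\phi_j\in H^2$. We claim that, for $f$ holomorphic in a neighbourhood of $\overline\DD$,
\begin{equation}\label{E:glue}
\|f\|_b^2\asymp\|f\|_2^2+\sum_{j\ge1}\|T_{\overline\phi_j}f\|_2^2.
\end{equation}
To see this, note that $T_{\overline\phi_j}f$ is the Cauchy integral of $\overline\phi_jf$. The part of $\overline\phi_jf$ outside $\Omega_j$ has $L^2$-norm at most $2^{-j}\|f\|_2$. The Cauchy integral of the other part is bounded on $\TT\setminus I_j$ by $\|\phi_j\|_2\|f\|_2/|I_j|\le2^{-j}\|f\|_2$. So $T_{\overline\phi_j}f$ lies within $2^{1-j}\|f\|_2$ of its restriction to $I_j$. These restrictions are orthogonal, and \eqref{E:glue} follows from \eqref{E:norm}.

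As in \S\ref{S:summability}, we write $D_c'f=\sum_kc_k\hat f(k)z^k$. This operator has norm at most $\sup_{k\ge0}|c_k|$ on $H^2$.

\begin{proof}[Proof of Proposition~\ref{P:examples}]
(1) Take $n_j:=\lceil jm_j2^{j/\alpha}\rceil$ and $\phi_j:=2^jz^{n_j}h_j^j$. Then $n_{j+1}\ge2n_j$. The moduli of the Taylor coefficients of $h_j^j$ form a probability distribution with mean at most $jm_j$.

Fix $n\ge1$, and let $c_k:=A_{n-k}^\alpha/A_n^\alpha$. Since $0<\alpha\le1$, the numbers $A_i^{\alpha-1}$ $(i\ge0)$ are positive and non-increasing, so $|c_{k+l}-c_k|\le A_{l-1}^\alpha/A_n^\alpha\lesssim(l/n)^\alpha$. By \eqref{E:commute*} and Jensen's inequality,
\[
\|T_{\overline\phi_j}\sigma_n^\alpha f-D'_{c(\cdot+n_j)}T_{\overline\phi_j}f\|_2
\lesssim2^j\Bigl(\frac{jm_j}n\Bigr)^\alpha\|f\|_2\le\Bigl(\frac{n_j}n\Bigr)^\alpha\|f\|_2.
\]
Also $T_{\overline\phi_j}\sigma_n^\alpha f=0$ when $n_j>n$. As $\sum_{n_j\le n}(n_j/n)^{2\alpha}\lesssim1$, formula \eqref{E:glue} gives $\|\sigma_n^\alpha f\|_b\lesssim\|f\|_b$. Thus $\sigma^\alpha$ converges.

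Now let $I$ be the arc with centre $\zeta_j$ and measure $2/m_j$, and let $r:=1-1/n_j$. On $\Omega_j$ we have $|\phi-\phi_j|\le1$. On a fixed proportion of $I$, we have $|\zeta-\zeta_j|\ge3/m_j$. There $|h_j|\le1/2$, so $|\phi|\le2$ and $1-|b|^2\ge1/5$. On the other hand, if $|\zeta-\zeta_j|\le1/(jm_j)$, then $|h_j(r\zeta)|\ge(1+2/j)^{-1}$, so $|\phi(r\zeta)|\gtrsim2^j$ for large $j$. If $\sigma^\beta$ converges, then Corollary~\ref{C:necessary} gives
\[
4^j/j\lesssim(n_j/m_j)^{2\beta}\asymp j^{2\beta}4^{j\beta/\alpha},
\]
which forces $\beta\ge\alpha$.

\smallskip

(2) Take $R_j:=2^j$, $n_j:=R_jm_j$ and
\[
\phi_j:=R_j^{3/2}z^{n_j}g_j,\qquad
g_j(z):=h_j(z)\frac{\overline\zeta_jz-r_j}{1-r_j\overline\zeta_jz}.
\]
Let $c$ be supported in $[n-s,n]$, with $[c]_{s,3}\le1$. Then $\sup_k|(\Delta^lc)_k|\le s^{-l}$ for $l\le2$. We claim that, for polynomials $f$,
\begin{equation}\label{E:claim}
\|T_{\overline\phi_j}D_c'L^{s-1}f\|_2\lesssim\|T_{\overline\phi_j}f\|_2+R_j^{-1/4}(1+n/s)^{14}\|f\|_2.
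\end{equation}

Suppose first that $s<m_jR_j^{7/8}$. If $n<n_j$, then the left-hand side vanishes. If $n\ge n_j$, then $(n/s)^{14}\ge R_j^{7/4}$, and the trivial bound $R_j^{3/2}\|f\|_2$ suffices.

Suppose next that $s\ge m_jR_j^{7/8}$. After a rotation, we may assume that $\zeta_j=1$. We have $\sum_ll^2|\hat g_j(l)|\lesssim m_j^2$ and $c_{k+l}=c_k-l(\Delta c)_k+O(l^2/s^2)$. By \eqref{E:commute*}, the left-hand side of \eqref{E:claim} is therefore at most a constant times
\[
\|T_{\overline\phi_j}f\|_2+\frac{R_j^{3/2}}s\bigl\|T_{\overline{z^sg_j'}}L^{n_j}f\bigr\|_2+R_j^{3/2}\frac{m_j^2}{s^2}\|f\|_2.
\]
To deal with the middle term, we write
\[
z^sg_j'=g_j\Bigl(\frac{2r_jz^s}{1-r_jz}+\frac{z^s-r_j^s}{z-r_j}\Bigr)+\frac{r_j^sg_j}{z-r_j}.
\]
The function in brackets has $H^\infty$-norm at most $4m_j$, and the last term has $H^\infty$-norm at most $m_jr_j^s\le m_j^2/s$. So the middle term is dominated by the other two. As $R_j^{3/2}m_j^2/s^2\le R_j^{-1/4}$, this proves \eqref{E:claim}.

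By \eqref{E:claim} and \eqref{E:glue}, the norm of $D_c'L^{s-1}$ on $\cH(b)$ is $O((1+n/s)^{14})$. Lemma~\ref{L:WtoL} now gives $(L_{14})$ with $d=15$, and hence \eqref{E:Lb}.

It remains to prove divergence. Let $f:=z^{n_j}h_j/\|h_j\|_2$. The function $h_j$ is a multiple of the Szeg\H{o} kernel at the point $r_j\zeta_j$, where $g_j$ vanishes, so $T_{\overline\phi_j}f=0$. For $k\ne j$, we have $\|T_{\overline\phi_k}f\|_2\le\|\phi_kf\|_2\le2^{1-k}$, because $|f|\le1$ off $\Omega_j$ and $|\phi_k|\le2^{-k}$ on $\Omega_j$. Thus $\|f\|_b\lesssim1$. However, with $\rho:=1-1/n_j$,
\[
\|f_\rho\|_b\gtrsim\|T_{\overline\phi_j}f_\rho\|_2\asymp R_j^{3/2}|g_j(\rho r_j\zeta_j)|\asymp R_j^{1/2}.
\]
So the dilations are not uniformly bounded on $\cH(b)$. For each $\alpha\ge0$, the formula
\[
f_\rho=(1-\rho)^{\alpha+1}\sum_{n\ge0}A_n^\alpha\rho^n\sigma_n^\alpha(f)
\]
expresses $f_\rho$ as an average of Ces\`aro means. Hence $\sup_n\|\sigma_n^\alpha\|=\infty$.
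\end{proof}

\end{document}
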